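\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}

\begin{document}

\title{On equality in the Matolcsi--Ruzsa bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matolcsi and Ruzsa gave a sharp lower bound for $|A+kB|$ when $B$ is a finite $d$-dimensional set and $A$ lies in its convex hull. B\"or\"oczky, Santos and Serra listed all pairs attaining it. We give a short, self-contained proof of their theorem. It rests on a criterion that does not involve $k$, and compares the number of points of $A$ in each coset of the group generated by $B-B$ with the volume of the convex hull of $B$.
\end{abstract}

\section{Introduction}

We are concerned with how small a sum of finite subsets of $\R^d$ can be. General references on this question are I.Z. Ruzsa \cite{Ruz09} and T. Tao, V. Vu \cite{TaV06}.

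Write $[X]$ for the convex hull of $X$, and $kX$ for the sum $X+\dots+X$ of $k$ copies of $X$. Throughout, $d,k\ge1$, the sets $A,B\subset\R^d$ are finite, $B$ is $d$-dimensional (it lies in no affine hyperplane), and $A\subset[B]$. The inequality $|B+B|\ge(d+1)|B|-\binom{d+1}{2}$ of G. Freiman \cite{Fre73} is the case $A=B$, $k=1$ of the following result of M. Matolcsi and I.Z. Ruzsa \cite{MaR10}.

\begin{theo}[Matolcsi--Ruzsa]
\label{MR}
We have
\[
|A+kB|\ge\binom{d+k}{k}|A|-k\binom{d+k}{k+1}.
\]
\end{theo}

The pair $(A,B)$ is \emph{$k$-critical} if equality holds. These pairs were determined by K.J. B\"or\"oczky, F. Santos and O. Serra \cite[Theorem 5]{BSS14}, and our aim is a simpler proof of their result.

To state it, let $\Lambda(B)$ be the group generated by $B-B$; it is a \emph{lattice} if it is discrete. The set $A$ is \emph{$B$-stable} if $(A+\Lambda(B))\cap[B]=A$. As in \cite{BSS14}, prisms are taken over simplices. Thus a $d$-dimensional \emph{prism with parallel vertical edges} is a $d$-polytope that is the convex hull of $d$ parallel segments of positive length, its vertical edges.

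\begin{theo}[B\"or\"oczky--Santos--Serra]
\label{main}
The pair $(A,B)$ is $k$-critical if and only if $B\subset A$, every point of $B$ lies on an edge of $[B]$, and the pair is of one of the following types.
\begin{description}
\item{(i)} $|B|=d+1$.
\item{(ii)} $[B]$ is a simplex $[v_0,\ldots,v_d]$, and the points of $B$ other than vertices lie on $[v_0,v_d]$. Some arithmetic progression $D\subset A$ contains $B\cap[v_0,v_d]$, and $A\setminus(B\cup D)$ can be partitioned into translates of $D\setminus\{v_0\}$.
\item{(iii)} $d\ge2$, $[B]$ is a prism with parallel vertical edges, and $A$ is a $B$-stable subset of the union of these edges.
\item{(iv)} $d=2$, and $A$ is formed by the three vertices and the three side midpoints of a triangle.
\item{(v)} $d=2$, $[B]$ is a parallelogram, and $A$ is a $B$-stable subset of its boundary.
\item{(vi)} $A=A'\cup X$ and $B=B'\cup X$, where $(A',B')$ is a $q$-dimensional pair of type (iii), (iv) or (v), $2\le q<d$, and $|X|=d-q$.
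\end{description}
\end{theo}

The proof in \cite{BSS14} is the only one we know of. It uses shellings and Stanley's theorem on $h$-vectors to show that all triangulations of $B$ are stacked. It then quotes the classification of such sets by B. Nill and A. Padrol \cite{NiP15}, and analyzes sumsets separately in segments, simplices, polygons and prisms.

We replace these steps by a count of points in cosets. The \emph{classes} of $A$ are its non-empty intersections with the cosets of $\Lambda(B)$. If $B\subset A$, the class containing $B$ is the \emph{main class}. If $\Lambda(B)$ is a lattice, we put
\[
V=\frac{d!\,{\rm vol}\,[B]}{\det\Lambda(B)}.
\]

\begin{theo}
\label{volume}
The pair $(A,B)$ is $k$-critical if and only if $B\subset A$, $\Lambda(B)$ is a lattice, the main class has at least $V+d$ points, and every other class has at least $V$ points. In this case the classes have exactly these sizes, and $A$ is $B$-stable.
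\end{theo}

In particular, we obtain directly two facts that \cite{BSS14} reads off from the finished list:
\begin{itemize}
\item being $k$-critical does not depend on $k$;
\item in a $k$-critical pair, $A$ is $B$-stable.
\end{itemize}

Our proofs use only linear algebra and the expression of the index of a sublattice as a ratio of volumes, but several of the ideas are borrowed. Adding to each point of $A$ the vertices of a simplex that contains it is the method of \cite{MaR10}. The ways in which we prove $B\subset A$ and descend from $k$ to $1$ follow \cite{BSS14}, whose Corollary~7 is in essence the case $A=B$ of Theorem~\ref{volume}. The generic shift that replaces shellings is the irrational decomposition of M. Beck and F. Sottile \cite{BeS07}. Lexicographically least representations come from the theory of Gr\"obner bases and triangulations (see B. Sturmfels \cite{Stu96}), and were applied to sumsets by M.B. Nathanson and I.Z. Ruzsa \cite{NaR02}.

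That $V+d$ and $V$ are upper bounds for the sizes of the classes is due to H.F. Blichfeldt and to M. Henk and J.M. Wills, respectively (see \cite{HeW08}). The lattice polytopes attaining Blichfeldt's bound were classified by V. Batyrev and B. Nill \cite[Theorem 2.5]{BaN07}. Given Theorem~\ref{volume}, our Proposition~\ref{shape} is a form of their classification. We prove it by a short basis exchange argument, which shares with theirs the separate treatment of the unimodular case by parallelogram relations.

In Section~\ref{seccone} we decompose the cone over $B$, and in Section~\ref{seccrit} we deduce Theorems~\ref{MR} and~\ref{volume}. Section~\ref{secsuff} checks that the listed pairs are critical. Section~\ref{secshape} finds the possible sets $B$, and Section~\ref{secnec} the possible sets $A$.

\section{Some observations about the cone over $B$}
\label{seccone}

We identify $\R^d$ with $\R^d\times\{1\}\subset\R^{d+1}$, and call the last coordinate of a point its \emph{level}. Let $\Z X$ and $\N X$ be the sets of integer and of non-negative integer combinations of $X$. Put $L=\Z B$, and let $K$ be the convex cone generated by $B$. Then $\Lambda(B)$ is the part of $L$ of level $0$, and the classes of $A$ are its congruence classes modulo $L$.

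A \emph{basis} will mean a basis $C$ of $\R^{d+1}$ with $C\subset B$. The coordinates of a point in a basis add up to its level. We call a point \emph{generic} if it is not in the linear span of any $d$ points of $B$.

Fix an ordering of $B$, and order $\R^B$ lexicographically: $\mu\prec\mu'$ if the first non-zero entry of $\mu'-\mu$ is positive. A \emph{representation} of $z\in K$ is a non-negative $\mu\in\R^B$ with $\sum_b\mu_bb=z$. The representations of $z$ form a compact set, so there is a least one, $\lambda(z)$. Vectors of the form $\lambda(z)$ are called \emph{minimal}.

\begin{lemma}
\label{minimal}
Let $C$ be the support of a minimal vector $\lambda$. Then every non-negative vector supported in $C$ is minimal, and $C$ is linearly independent.
\end{lemma}

\begin{proof}
Let $\mu\ge0$ be supported in $C$. If $\mu'\prec\mu$ represented the same point, then $\lambda+\varepsilon(\mu'-\mu)$ would be non-negative for small $\varepsilon>0$, contradicting the minimality of $\lambda$. So $\mu$ is minimal. The positive and negative parts of a linear dependence on $C$ would therefore be two distinct minimal representations of one point, which is absurd.
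\end{proof}

A \emph{cell} is a basis that is the support of a minimal vector. By Lemma~\ref{minimal}, a generic $z\in K$ lies in the cone of exactly one cell, namely the support of $\lambda(z)$. Hence the convex hulls of the cells tile $[B]$. Any prescribed basis becomes a cell if we put its elements last in the ordering.

Let $\Gamma=(A\cup\{0\})+L$. We call $p\in K$ a \emph{shift} if
\begin{itemize}
\item $p$ has level less than $1$, and $a-b+p\notin K$ for all distinct $a\in A$, $b\in B$;
\item all points of $\Gamma+p$ are generic.
\end{itemize}
The first condition holds for all short $p$, because $K$ is closed and $0$ is its only point of level $0$. The second excludes only countably many hyperplanes. Thus every non-empty open subcone of $K$ contains arbitrarily short shifts.

Fix a shift $p$, and let $\Gamma^+=\{z\in\Gamma:\,z+p\in K\}$, a set containing $0$ and $A+\N B$. For $z\in\Gamma^+$, let $C(z)$ be the cell whose cone contains $z+p$. For each cell $C$, put
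\[
\Pi_C=\Big\{\sum_{c\in C}t_cc:\,0<t_c<1\Big\}-p,
\qquad\mbox{and let}\qquad
R=\bigcup_{C\ \rm cell}(\Gamma\cap\Pi_C).
\]
No point of $\Gamma$ is on the boundary of a parallelepiped $\Pi_C$. Taking the integer parts of the coordinates of $z+p$ in the basis $C(z)$, we obtain the partition
\begin{equation}
\label{partition}
\Gamma^+=\bigsqcup_{r\in R}\big(r+\N C(r)\big).
\end{equation}
If $z\in r+\N C(r)$ with $r\in R$, then $C(z)=C(r)$, and we call $r$ the \emph{remainder} of $z$. Finally, set
\[
C_0=C(0)\qquad\mbox{and}\qquad A^*=\{0\}\cup(A\setminus C_0).
\]

\begin{lemma}
\label{AinR}
We have $A^*\subset R$.
\end{lemma}

\begin{proof}
As $p$ has level less than $1$, we have $0\in R$. If $a\in A\setminus R$, then \eqref{partition} gives $a=z+c$ with $z\in\Gamma^+$ and $c\in C(z)$. Now $a-c+p\in K$ forces $z=0$, and so $a=c\in C_0$.
\end{proof}

\section{A proof of Theorem~\ref{MR} and a criterion for critical pairs}
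\label{seccrit}

\begin{proof}[Proof of Theorem~\ref{MR}]
The sumset $A+kB$ contains
\[
S_k=\bigcup_{a\in A}\big(a+kC(a)\big).
\]
We have $|kC|=\binom{d+k}{k}$ for every basis $C$, and $C(a)=C_0$ for $a\in C_0$. So \eqref{partition} and Lemma~\ref{AinR} give
\[
|S_k|=\binom{d+k}{k}|A\setminus C_0|+|(A\cap C_0)+kC_0|.
\]
The sets $c+kC_0$, $c\in C_0$, cover $(k+1)C_0$, and any two of them meet. Hence
\[
|(A\cap C_0)+kC_0|\ge\binom{d+k+1}{k+1}-\binom{d+k}{k}|C_0\setminus A|,
\]
with equality exactly when $C_0\subset A$. It follows that
\[
|S_k|\ge\binom{d+k}{k}(|A|-d-1)+\binom{d+k+1}{k+1}
=\binom{d+k}{k}|A|-k\binom{d+k}{k+1}.\qedhere
\]
\end{proof}

\begin{prop}
\label{criterion}
For any ordering of $B$ and any shift, $(A,B)$ is $k$-critical if and only if $C_0\subset A$ and $R=A^*$. In this case $\Lambda(B)$ is a lattice.
\end{prop}

\begin{proof}
By the proof above, the pair is $k$-critical if and only if $C_0\subset A$ and $A+kB=S_k$. Assume that $C_0\subset A$. Then, for each $n\ge1$, the set $S_n$ consists of the points of $\Gamma^+$ of level $n+1$ whose remainder is in $A^*$. So $R=A^*$ implies $A+kB=S_k$. For the converse, suppose that $A+kB=S_k$.

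\medskip\noindent
\emph{Step 1: $A+B=S_1$.} Let $z\in A+B$ and $c\in C(z)$. Then $z$ has the same remainder as $z+(k-1)c\in A+kB$, so this remainder is in $A^*$.

\medskip\noindent
\emph{Step 2: $A+nB=S_n$ for all $n\ge1$.} Let $e_b$, $b\in B$, be the unit vectors of $\R^B$. Given $z\in A+nB$, write $z=a+b_1+\dots+b_n$ with $a\in A$ and $b_j\in B$ so that
\[
\lambda(a+p)+e_{b_1}+\dots+e_{b_n}
\]
is lexicographically least. Fix $j$. By Step~1, $a+b_j=a'+b'$ with $a'\in A$ and $b'\in C(a')$. Both $\lambda(a+p)+e_{b_j}$ and $\lambda(a'+p)+e_{b'}$ represent $a+b_j+p$, and the second is minimal by Lemma~\ref{minimal}. It cannot be strictly smaller than the first, since we could have used $a',b'$ in place of $a,b_j$. So the two are equal, and their supports give $C(a)\cup\{b_j\}=C(a')$. All cells have $d+1$ elements, hence $b_j\in C(a)$. This holds for each $j$, and so $z\in S_n$.

\medskip\noindent
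\emph{Step 3: $R=A^*$.} Let $C$ be a cell and $y\in A+\N B$. Adding a large multiple of $\sum_{c\in C}c$ to $y$ gives a point $y'\in A+\N B$ with $C(y')=C$. Its remainder is in $A^*$ by Step~2. Therefore
\begin{equation}
\label{cover}
A+\N B\subset(A^*\cap\Pi_C)+\Z C.
\end{equation}
In particular, for $a\in A$ and $b\in B$, the progression $a+\N b$ meets only finitely many cosets of $\Z C$. So every $b\in B$ has finite order modulo $\Z C$. It follows that $L$ and $\Lambda(B)$ are lattices, and that $\N B+\Z C=L$. Thus the right-hand side of \eqref{cover} contains $A+L=\Gamma$. Distinct points of $\Pi_C$ are incongruent modulo $\Z C$, so $\Gamma\cap\Pi_C\subset A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}]
Any $b\in B$ belongs to a basis. We can make this basis a cell and take the shift in its cone, so that $b\in C_0$. By Proposition~\ref{criterion}, in a $k$-critical pair we therefore have $B\subset A$, and $\Lambda(B)$ is a lattice.

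Now assume just these two properties. Each coset of $L$ in $\Gamma$ meets $\Pi_C$ in $[L:\Z C]=d!\,{\rm vol}\,[C]/\det\Lambda(B)$ points. Summing over the cells, we see that it meets $R$ in exactly $V$ points. The subset $A^*$ of $R$ agrees with $A$ outside $L$, and $|A^*\cap L|=|A\cap L|-d$. So the main class has at most $V+d$ points and every other class at most $V$. Equality holds throughout if and only if $A^*=R$, that is, if and only if the pair is $k$-critical.

The same upper bounds apply to the finite set $(A+\Lambda(B))\cap[B]$ in place of $A$. So if $A$ attains them, it equals this set.
\end{proof}

Since $k$ plays no further role, we now say \emph{critical} for $k$-critical.

\section{Proof of sufficiency in Theorem~\ref{main}}
\label{secsuff}

We first count points in two families of sets $B$, named after the Lawrence prisms and the exceptional simplices of \cite{BaN07}.

Suppose that $B$ lies on $d$ parallel lines, whose direction we call vertical. Each line meets $B$, since $B$ is $d$-dimensional. Let $u_j$ be the lowest point of $B$ on the $j$th line. Then $L$ is the direct sum of $\Z u_1,\ldots,\Z u_d$ and the group of vertical vectors of $\Lambda(B)$. If this group is discrete, or equivalently if $\Lambda(B)$ is a lattice, we call $B$ a \emph{Lawrence set}, and write $w$ for the upward generator of the group. The points of $B$ on the $j$th line then have convex hull $I_j=[u_j,u_j+m_jw]$ for an integer $m_j\ge0$, and
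\begin{equation}
\label{prism}
[B]=\Big\{\sum_{j=1}^dx_ju_j+tw:\ x_j\ge0,\ \sum_{j=1}^dx_j=1,\ 0\le t\le\sum_{j=1}^dx_jm_j\Big\}.
\end{equation}

\begin{lemma}
\label{lawrence}
If $B$ is a Lawrence set, then $V=m_1+\dots+m_d$, and $[B]\cap L$ consists of the $V+d$ points $u_j+iw$, $0\le i\le m_j$. Let $a=\sum x_ju_j+tw\in[B]\setminus L$.
\begin{description}
\item{(i)} If $a$ lies on some $I_j$, then $[B]\cap(a+L)$ has $V$ points, forming a progression of $m_i$ terms and difference $w$ on each $I_i$.
\item{(ii)} Otherwise all $x_j<1$, and $[B]\cap(a+L)$ is a progression of difference $w$ with at most $1+\sum x_jm_j$ terms.
\end{description}
\end{lemma}

\begin{proof}
In \eqref{prism}, the vector $x$ ranges over a unimodular simplex, on which each $x_j$ has mean $1/d$. This gives $V$. Two distinct points of that simplex are congruent modulo $\Z^d$ if and only if both are vertices. The remaining claims can now be read from \eqref{prism}.
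\end{proof}

We call $B$ \emph{exceptional} if $d\ge2$, $[B]$ is a simplex $[c_0,\ldots,c_d]$, and $L$ is generated by its vertices and the midpoints of the sides of $[c_0,c_1,c_2]$.

\begin{lemma}
\label{exceptional}
If $B$ is exceptional, then $V=4$, and $[B]\cap L$ consists of the $d+1$ vertices and the three midpoints. Any other coset of $L$ meets $[B]$ in at most three points.
\end{lemma}

\begin{proof}
In suitable affine coordinates with origin $c_0$, we have $\Lambda(B)=\Z^d$ and
\[
[B]=\{x\ge0:\ x_1+x_2+2x_3+\dots+2x_d\le2\}.
\]
This gives the first two claims. If $y\in[0,1)^d$ is non-zero, $n\in\Z^d$ and $y+n\in[B]$, then $n\ge0$ and $n_1+n_2+2n_3+\dots+2n_d<2$. There are only three such $n$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
We verify the conditions of Theorem~\ref{volume}. We may first enlarge $B$ inside $A$, since this keeps $[B]$ and cannot decrease $|A+kB|$.

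In type (i) we have $V=1$, and the conditions are clear. In type (ii), replace $B$ by $B\cup D$. This is a Lawrence set with $V=|D|-1$ and with $V+d$ points, and each class other than the main one contains a translate of $D\setminus\{v_0\}$. In type (iv), replace $B$ by $A$. Then $V=4$, and the only class has $6=V+d$ points.

In type (iii), the vertical vectors of $\Lambda(B)$ form a discrete group, because $A$ is finite, stable and contains $B$. So $B$ is a Lawrence set, and stability and Lemma~\ref{lawrence} give the required sizes.

In type (v), take $[B]=[0,1]^2$. If $B$ had non-vertex points on two non-parallel sides, then $\Lambda(B)$ would contain $(s,0)$ and $(0,t)$ with $0<s,t<1$, and stability would put the interior point $(s,t)$ in $A$. So we may assume that $B$ lies on the vertical sides. As in type (iii), $B$ is a Lawrence set, and the classes meeting these sides have the required sizes. Any further class contains two points $(s,0)$, $(s,1)$ and nothing between them. If there is such a class, stability forces $w=(0,1)$, so that $V=2$ and two points suffice.

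Finally, adding to both $A$ and $B$ a point outside their affine hull preserves $V$, since the new convex hull is a pyramid of lattice height one. It raises both $d$ and the size of the main class by one, and leaves the other classes unchanged. This settles type (vi).
\end{proof}

\section{The shape of $B$ in a critical pair}
\label{secshape}

Given a basis $C=\{c_0,\ldots,c_d\}$, we write $z_0,\ldots,z_d$ for the coordinates of a point $z$ in it, and put $F(z)=\{j:\,z_j\notin\Z\}$.

\begin{lemma}
\label{coordinates}
Let $(A,B)$ be critical, and let $C$ be any basis.
\begin{description}
\item{(i)} No point of $[B]$ has two negative coordinates.
\item{(ii)} If $z\in L\setminus\Z C$, then $|F(z)|=2$, and $x_j\ge0$ for all $x\in[B]$ and $j\notin F(z)$.
\end{description}
\end{lemma}

\begin{proof}
Let $z\in L$, $x\in[B]$ and $J=\{j\notin F(z):\,x_j<0\}$. Order $B$ so that $C$ is a cell. The interior points $p$ of $K$ with $p_j<0$ for all $j\in J$ form a non-empty open cone, and we take a short shift $p$ in it. Define $r\in z+\Z C$ by
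\[
r_j=\begin{cases}
z_j-\lfloor z_j\rfloor&\mbox{if $j\in F(z)$,}\\
1&\mbox{if $j\notin F(z)$ and $p_j<0$,}\\
0&\mbox{if $j\notin F(z)$ and $p_j>0$.}
\end{cases}
\]
If $p$ is short enough, then $r\in\Pi_C$. So $r\in R=A^*$ by Proposition~\ref{criterion}, and $r$ has level at most $1$. Hence
\[
\sum_{j\in F(z)}(z_j-\lfloor z_j\rfloor)+|J|\le1.
\]
Adding the same inequality for $-z$ gives $|F(z)|+2|J|\le2$. For $z=0$ this is (i). It also gives (ii), since $z$ has integer level and hence $|F(z)|\ne1$.
\end{proof}

\begin{prop}
\label{shape}
If $(A,B)$ is critical, then $B$ is exceptional or a Lawrence set.
\end{prop}

\begin{proof}
We know that $\Lambda(B)$ is a lattice. So $B$ is a Lawrence set as soon as, for some basis,
\begin{equation}
\label{lines}
B\subset\{c_1,\ldots,c_d\}+\R(c_1-c_0).
\end{equation}
If $b\in B$ and $b_i\ne0$, then exchanging $c_i$ for $b$ gives another basis, in which
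\begin{equation}
\label{exchange}
c_i=\frac1{b_i}\,b-\sum_{j\ne i}\frac{b_j}{b_i}\,c_j.
\end{equation}

\noindent
\emph{Case 1: for some basis $C$, there are $z,z'\in L\setminus\Z C$ with $F(z)\ne F(z')$.}

By Lemma~\ref{coordinates}, $|F(z\pm z')|\le2$. So the pairs $F(z)$ and $F(z')$ meet, say $F(z)=\{0,1\}$ and $F(z')=\{0,2\}$, and both numbers $z_0\pm z'_0$ are integers. Therefore $z\equiv\frac12(c_0+c_1)$ and $z'\equiv\frac12(c_0+c_2)$ modulo $\Z C$, and $L$ contains the midpoints of all three sides of $[c_0,c_1,c_2]$.

Apply the same argument to these midpoints and any $y\in L\setminus\Z C$. It shows that $F(y)$ meets each of $\{0,1\}$, $\{0,2\}$, $\{1,2\}$, hence is one of them, and then that $y$ is congruent to the corresponding midpoint. Moreover, every index lies outside one of the three pairs, so $[B]=[C]$ by Lemma~\ref{coordinates}~(ii). Thus $B$ is exceptional.

\medskip\noindent
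\emph{Case 2: Case~1 does not occur, but $L\ne\Z C$ for some basis $C$.}

After renumbering, $L\setminus\Z C$ contains a point $z=z_0c_0+z_1c_1$. This expression is the same in every basis containing $c_0$ and $c_1$. In each such basis, the other $d-1$ coordinates of any point of $B$ are therefore integers (as we are not in Case~1) and non-negative (by Lemma~\ref{coordinates}~(ii)).

Let $b\in B$ be off the line through $c_0$ and $c_1$, so that $b_i>0$ for some $i\ge2$. The observation just made, applied to $b$ and to \eqref{exchange}, gives $b_i=1$ and $b_j=0$ for all other $j\ge2$. Hence $b_0+b_1=0$, and \eqref{lines} holds.

\medskip\noindent
\emph{Case 3: $L=\Z C$ for every basis $C$.}

By \eqref{exchange}, all coordinates of points of $B$, in any basis, are $0$ or $\pm1$. By Lemma~\ref{coordinates}~(i), each point of $B\setminus C$ is then of the form $c_r+c_s-c_i$ with $r,s,i$ distinct; call $i$ its \emph{negative index}. If $|B\setminus C|\le1$, then \eqref{lines} holds after renumbering.

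Otherwise we can choose $C$ so that two negative indices occur. Indeed, if distinct $b,b'\in B\setminus C$ both have negative index $i$, exchange $c_i$ for $b$. The coefficient of $b$ is then $-1$ in $c_i$ and $+1$ in $b'$, so these two points have different negative indices in the new basis.

So let $b$ and $b'$ have negative indices $0$ and $1$. We note that
\begin{equation}
\label{rule}
\mbox{if $x,y\in B\setminus C$ have negative indices $i\ne j$, then $x_j=1$,}
\end{equation}
since otherwise $\frac13(2x+y)\in[B]$ would have two negative coordinates. By \eqref{rule}, every point of $B$ with negative index $0$ or $1$ is of the form $c_j\pm(c_1-c_0)$ with $j\ge2$. If some point of $B$ had negative index $j\ge2$, then \eqref{rule} would give $b=c_j+(c_1-c_0)$ and $b'=c_j-(c_1-c_0)$. But then $b'=2c_j-b$ would have a coordinate $2$ in a basis containing $c_j$ and $b$. So there is no such point, and \eqref{lines} holds.
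\end{proof}

\section{Proof of necessity in Theorem~\ref{main}}
\label{secnec}

Let $(A,B)$ be critical. By Theorem~\ref{volume}, $A$ contains $B$ and is $B$-stable, its main class is $[B]\cap L$, and each other class has exactly $V$ points. We go through the two alternatives of Proposition~\ref{shape}. In both, $B$ lies on the edges of $[B]$, by Lemmas~\ref{lawrence} and~\ref{exceptional}.

If $B$ is exceptional, then Lemma~\ref{exceptional} shows that $A$ has only its main class, made up of the vertices and the three midpoints. The pair is of type (iv) or (vi).

Now let $B$ be a Lawrence set, numbered so that $m_j>0$ exactly for $j\le q$. Here $q\ge1$. If $q=1$, then $[B]$ is a simplex with edge $I_1$. Put $D=I_1\cap L$. By Lemma~\ref{lawrence}, the main class is $B\cup D$, and each other class is a progression of difference $w$ with $V=|D|-1$ terms. The pair is of type (i) or (ii).

Let $q\ge2$. The face $P=[I_1\cup\dots\cup I_q]$ of $[B]$ is a $q$-dimensional prism with parallel vertical edges. We have $B\setminus P=\{u_{q+1},\ldots,u_d\}$, and $A\cap P$ is $(B\cap P)$-stable. If $A\subset I_1\cup\dots\cup I_d$, the pair is therefore of type (iii) or (vi).

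Otherwise, consider any $a=\sum x_ju_j+tw\in A$ on none of the $I_j$. Lemma~\ref{lawrence}~(ii) gives $\sum m_j=V\le1+\sum x_jm_j$, and hence
\[
1\ge\sum_{j=1}^q(1-x_j)m_j\ge\sum_{j=1}^q(1-x_j)\ge q-1\ge1.
\]
Equality holds throughout. As all $x_j<1$, we get $q=2$, $m_1=m_2=1$ and $x_1+x_2=1$. So $P$ is a parallelogram containing $a$. The class of $a$ has two points, which differ by $w$ and so are the ends of a vertical chord of $P$. Thus $A\setminus\{u_3,\ldots,u_d\}$ lies in the relative boundary of $P$, and the pair is of type (v) or (vi). This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BaN07}
V. Batyrev, B. Nill: Multiples of lattice polytopes without interior lattice points. Mosc. Math. J. 7 (2007), 195--207. arXiv:math/0602336.

\bibitem{BeS07}
M. Beck, F. Sottile: Irrational proofs for three theorems of Stanley. European J. Combin. 28 (2007), 403--409. arXiv:math/0501359.

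\bibitem{BSS14}
K.J. B\"or\"oczky, F. Santos, O. Serra: On sumsets and convex hull. Discrete Comput. Geom. 52 (2014), 705--729. Statement numbers refer to arXiv:1307.6316.

\bibitem{Fre73}
G.A. Freiman: Foundations of a structural theory of set addition. American Mathematical Society, 1973.

\bibitem{HeW08}
M. Henk, J.M. Wills: A Blichfeldt-type inequality for the surface area. Monatsh. Math. 154 (2008), 135--144. arXiv:0705.2088.

\bibitem{MaR10}
M. Matolcsi, I.Z. Ruzsa: Sumsets and the convex hull. In: Additive number theory, Springer, 2010, 221--227. arXiv:0810.1485.

\bibitem{NaR02}
M.B. Nathanson, I.Z. Ruzsa: Polynomial growth of sumsets in abelian semigroups. J. Th\'eor. Nombres Bordeaux 14 (2002), 553--560.

\bibitem{NiP15}
B. Nill, A. Padrol: The degree of point configurations: Ehrhart theory, Tverberg points and almost neighborly polytopes. European J. Combin. 50 (2015), 159--179. arXiv:1209.5712.

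\bibitem{Ruz09}
I.Z. Ruzsa: Sumsets and structure. In: Combinatorial number theory and additive group theory, Birkh\"auser, 2009, 87--210.

\bibitem{Stu96}
B. Sturmfels: Gr\"obner bases and convex polytopes. American Mathematical Society, 1996.

\bibitem{TaV06}
T. Tao, V. Vu: Additive combinatorics. Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
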